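# Colligative properties of solutions: optimal error terms and the Gibbs–Thomson shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexander, Biskup and Chayes proved a volume-order large-deviation principle for the magnetization in an Ising-based model of a freezing solution at fixed concentration. We sharpen it to a pointwise estimate with an error term of optimal order. The estimate holds in every dimension $d\ge2$, at every coupling, and everywhere off the transition curves. In a box of side $L$ it locates the magnetization to within $O(L^{d-1})$. In two dimensions we also prove a local central limit theorem throughout the phase-separation region, including the part where the crystal presses against the walls. The variance and the centering are explicit, and the centering is the Gibbs–Thomson correction to freezing-point depression.

## 1. Introduction

### 1.1. Motivation

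In [1], Alexander, Biskup and Chayes studied salted water on a lattice, with Ising spins marking ice and liquid. Their main theorem says that, when the amount of salt is fixed, the magnetization obeys a large-deviation principle with a strictly convex rate function. Thus the salt selects a definite fraction of ice, and the two phases coexist over an interval of fields. The theorem determines probabilities up to factors $e^{o(L^d)}$, and the amount of ice up to $o(L^d)$. Two questions remain:

1. How accurate is the thermodynamic prediction for the amount of ice?
2. How does that amount fluctuate?

The companion paper [2] treats concentrations of order $1/L$. At fixed concentration, the Wulff construction [4, 7, 9, 16, 21, 23] reduces the uncertainty to $o(L^{d-1/2})$. The planar error bounds of [9, 16] do better, but still miss the true scale by a power of $L$. Sharp asymptotics are available for planar Ising models at low temperatures [8, 15] and for self-avoiding polygons [14]. A Gibbs–Thomson formula was proved in [3] for planar droplets of area of order $L^{4/3}$.

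We answer the first question in all dimensions $d\ge2$, and the second in the plane. Neither answer needs a low-temperature assumption or a restriction on the size of the crystal.

### 1.2. Heuristic derivations and outline

Summing out the salt multiplies the Ising law of the magnetization $M$ by a factor close to $\exp\{-(M-mL^d)^2/(2aL^d)\}$. At coexistence the Ising law is roughly $\exp\{-L^{d-1}w(M/L^d)\}$, where $w$ is the surface free energy of the best crystal. Linearizing $w$ suggests a Gaussian of variance $aL^d$ centered at $mL^d-aw'(m)L^{d-1}$.

The linear term in this calculation is of order $L^{d-2}$, far below the error $o(L^{d-1})$ of the Wulff construction. We therefore compare nearby magnetizations directly. For $d\ge3$ we translate the contents of a macroscopic cube by a bounded vector, and show that the seam costs only $O(L^{d-2})$. For $d=2$ we shift an arc of the interface by two units, adapting Kesten's pattern and ratio arguments for self-avoiding walks [17].

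Section 2 states the results and Section 3 proves them.

## 2. Rigorous results

### 2.1. The model

Let $\Lambda\subset\mathbb Z^d$ be a cube of side $L$, and put $V=L^d$. Each site carries a spin $\sigma_x=\pm1$ (liquid or ice) and a salt variable $\mathsf s_x\in\{0,1\}$. For $J,\kappa>0$ and $h\in\mathbb R$, the Hamiltonian of [1] is
$$
\beta\mathscr H=-J\sum_{\langle x,y\rangle}\sigma_x\sigma_y-h\sum_x\sigma_x+\kappa\sum_x\mathsf s_x\frac{1-\sigma_x}2 .
$$
For $c\in(0,1)$, let $P_L^{\pm,c,h}$ be the Gibbs measure with $\pm$ boundary spins, conditioned on $\sum_x\mathsf s_x=\lfloor cV\rfloor$. Write $M_U=\sum_{x\in U}\sigma_x$ and $M_L=M_\Lambda$. The letters $M,M'$ denote possible values of $M_L$.

Let $\mathbb P$ be the zero-field Ising measure in $\Lambda$ with plus boundary condition, and put $p_L(M)=\mathbb P(M_L=M)$. Let $J_c$ be the critical coupling and $m_\star$ the spontaneous magnetization. Let $\mathscr F$ be the Legendre transform of $f(b)=\lim V^{-1}\log\mathbb Ee^{bM_L}$. It vanishes on $[-m_\star,m_\star]$.

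For $u\in[-1,1]$, define $q_\pm=q_\pm(u)$ by
$$
\frac{q_+}{1-q_+}=e^\kappa\frac{q_-}{1-q_-},\qquad \frac{1+u}2q_++\frac{1-u}2q_-=c,
$$
and set
$$
g(u)=-hu+c\log\frac{q_+}{1-q_+}+\frac{1+u}2\log(1-q_+)+\frac{1-u}2\log(1-q_-),
$$
$$
a(u)=2\,\frac{(1+u)q_+(1-q_+)+(1-u)q_-(1-q_-)}{(q_+-q_-)^2}.
$$
Up to an additive constant, $G=g+\mathscr F$ is the rate function of [1, Theorem 2.1]. Denote its minimizer by $m(h,c)$. The phase-separation region is $\{|m(h,c)|<m_\star\}$, and the transition curves are $\{m(h,c)=\pm m_\star\}$.

For $J>J_c$ and $|u|\le m_\star$, put $\lambda=(m_\star-u)/(2m_\star)$. Let $w(u)$ be the least surface free energy of a subset of the unit cube with volume $\lambda$. We use two known facts.

**(W1)** Under $\mathbb P$, the ratio $M_L/V$ obeys a large-deviation principle with speed $L^{d-1}$ and rate $w$. For $d=2$ see [21, 23]. For $d\ge3$ it follows from the corresponding principle for the magnetization profile in the weak topology, whose rate is finite only on profiles with values $\pm m_\star$ [7]. The hypotheses of [7] hold for all $J>J_c$ by [5, 6].

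**(W2)** For $d=2$, the optimal set is a dilated Wulff shape, or a square whose corners are rounded by arcs of a dilated Wulff shape [23]. Let $\tau$ be the surface tension, $\tau_0=\tau(e_1)$, and $W=\{x:x\cdot n\le\tau(n)\text{ for all unit }n\}$. The dilation factor is
$$
r(u)=\min\Bigl\{\sqrt{\lambda/|W|},\ \sqrt{(1-\lambda)/(4\tau_0^2-|W|)}\Bigr\},
$$
and $w$ is continuously differentiable on $(-m_\star,m_\star)$ with $w'(u)=-1/(2m_\star r(u))$.

### 2.2. Main theorems

**Theorem 2.1.** *Let $d\ge2$, $J,\kappa>0$, $c\in(0,1)$ and $h\in\mathbb R$, and suppose that $m=m(h,c)\ne\pm m_\star$. There is $\delta>0$ such that, uniformly for $|M/L^d-m|\le\delta$,*
$$
P_L^{\pm,c,h}(M_L=M)=L^{-d/2}\exp\Bigl\{-L^d\bigl[G(M/L^d)-G(m)\bigr]+O\Bigl(L^{d-2}+\frac{|M-mL^d|}L\Bigr)\Bigr\}.\tag{2.1}
$$
*Consequently there are $C,\gamma>0$ such that, for large $L$ and all $x\ge C$,*
$$
P_L^{\pm,c,h}\bigl(|M_L-mL^d|\ge xL^{d-1}\bigr)\le e^{-\gamma x^2L^{d-2}}.\tag{2.2}
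$$
*The constants are locally uniform in $h$.*

In particular, deviations of any size $b_L$ with $L^{d-1}\ll b_L\ll L^d$ have probability $\exp\{-(1+o(1))G''(m)b_L^2/(2L^d)\}$.

In the plane we can identify the limit law.

**Theorem 2.2.** *Let $d=2$, $J>J_c$, $\kappa>0$ and $c\in(0,1)$, and suppose that $m=m(h,c)\in(-m_\star,m_\star)$. Put*
$$
x_\pm=\pm\frac{a(m)}{2m_\star\,r(\pm m)}.
$$
*Then, uniformly in $M$ and with $x=(M-mL^2)/L$,*
$$
L\,P_L^{\pm,c,h}(M_L=M)=\frac2{\sqrt{2\pi a(m)}}\exp\Bigl\{-\frac{(x-x_\pm)^2}{2a(m)}\Bigr\}+o(1).
$$

Both theorems rest on a regularity result for the Ising model. Put
$$\psi_L(M)=\log p_L(M)+V\mathscr F(M/V).$$

**Theorem 2.3.** *(1) Let $d\ge2$ and $J>0$, and let $I\subset(-1,1)\setminus\{\pm m_\star\}$ be a compact interval. For $M/V,M'/V\in I$,*
$$
|\psi_L(M)-\psi_L(M')|\le C\bigl(L^{d-2}+|M-M'|/L\bigr).
$$
*(2) Let $d=2$ and $J>J_c$. If $M/L^2\to m\in(-m_\star,m_\star)$ and $(M'-M)/L\to y$, then*
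$$p_L(M')/p_L(M)\to e^{-w'(m)y}.$$

### 2.3. Phase diagram

Take $d=2$ with liquid boundary conditions, and evaluate $q_\pm$ at the mean of $M_L/L^2$. Since $g''=1/a$, Theorem 2.2 and (2.2) give
$$
h=\frac12\log\frac{1-q_+}{1-q_-}-\frac1{2m_\star r(m)L}+o(1/L).
$$
The first term is the freezing-point depression found in [1]. The second is the Gibbs–Thomson term of a crystal with radius $r(m)L$.

In every dimension this correction is present on average.

**Proposition 2.4.** *Let $d\ge2$ and $h_1<h_2$, and suppose that $|m(h_i,c)|<m_\star$ for $i=1,2$. Then*
$$
\lim_{L\to\infty}\int_{h_1}^{h_2}\frac{E_L^{+,c,h}M_L-m(h,c)L^d}{L^{d-1}}\,dh=w(m(h_1,c))-w(m(h_2,c))>0 .
$$

So the scale $L^{d-1}$ in (2.2) is optimal. Likewise, the $O$ in (2.1) cannot be replaced by $o$ on any interval of fields in the phase-separation region.

*Remark.* For $d\ge3$ we prove neither a central limit theorem nor convergence of the integrand at a fixed $h$. We also make no claim on the transition curves themselves.

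## 3. Proofs

Below, $L$ is large, and $C,\gamma$ are positive constants that may change from line to line. Distances are in the maximum norm, and $B(x,r)$ is the ball of radius $r$ about $x$. Notation introduced in Section 3.2 or 3.3 is local to that section.

### 3.1. Preliminaries

**Lemma 3.1.** *We have $g''=1/a$. Moreover, $P_L^{\pm,c,h}(M_L=M)$ is proportional to*
$$p_L(\pm M)\,e^{-Vg(M/V)}\rho_L(M/V).$$
*Here $\rho_L$ does not depend on $h$, satisfies $\gamma\le\rho_L\le C$, and obeys $\rho_L(u)/\rho_L(u')\to1$ as $L\to\infty$ and $u-u'\to0$.*

*Proof.* Let $u=M/V$ and $N=\lfloor cV\rfloor$. The total weight of the salt is the coefficient of $z^N$ in
$$(1+z)^{(V+M)/2}(1+e^{-\kappa}z)^{(V-M)/2}.$$
Take $z=q_+/(1-q_+)$. The coefficient times $e^{hM}$ equals $e^{-Vg(u)}z^{cV-N}$ times the probability that a sum of independent Bernoulli variables equals $N$. Their parameters $q_\pm$ stay away from $0$ and $1$. The sum has mean $cV$ and variance $V\chi$, where $\chi=a(u)(q_+-q_-)^2/4$. The local limit theorem lets us take $\rho_L=(1+o(1))z^{cV-N}\chi^{-1/2}$, uniformly in $u$.

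Differentiation gives $g'=-h+\frac12\log\frac{1-q_+}{1-q_-}$ and $(\log z)'=-(q_+-q_-)/(2\chi)$. Hence $g''=1/a$. ∎

The next lemma is the classical extraction of a Bernoulli part [19]. Let $\Sigma_n$ be a sum of $n$ independent fair signs, and let $\mathbb P_b$ be $\mathbb P$ with an added field $b$.

**Lemma 3.2.** *For $b$ in a bounded set, there are $n\asymp V$ and a variable $X$, independent of $\Sigma_n$, with the following properties. We have $|X|\le V$, the sum $X+\Sigma_n$ has the parity of $V$, and its law is within $e^{-\gamma V}$ in total variation of the $\mathbb P_b$-law of $M_L$.*

*Proof.* Given the odd sublattice, the even spins are independent, and each takes either value with probability at least some $\gamma_0>0$. Each can thus be generated so that it is a fresh fair sign with probability $2\gamma_0$. Except with probability $e^{-\gamma V}$, at least $n=\lfloor\gamma_0V/2\rfloor$ spins are of this kind. Let $\Sigma_n$ be the sum of the first $n$ of them, and $X$ the sum of all other spins. ∎

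We use this together with the standard bounds
$$
\Pr(\Sigma_n=s)+\sqrt V\,\bigl|\Pr(\Sigma_n=s+2)-\Pr(\Sigma_n=s)\bigr|\le CV^{-1/2}e^{-\gamma s^2/V},\tag{3.1}
$$
$$
\Pr(\Sigma_n=s)\ge\gamma V^{-1/2}e^{-Cs^2/V}\qquad(|s|\le n/2,\ s\equiv n \bmod 2).\tag{3.2}
$$

*Proof of Theorem 2.3(1) outside the coexistence interval.* We first show that, locally uniformly in $b\ne0$,
$$
|\mathbb E_bM_L-Vf'(b)|\le CL^{d-1}.\tag{3.3}
$$
The argument borrows from [18, 20]. Consider a finite set $U$ whose boundary condition is free or has the sign of $b$. By the Lee–Yang theorem, $\operatorname{sgn}(b)\langle\sigma_x\rangle_U$ is analytic in $z=e^{-2|b|}$ on the unit disc and has positive real part. It equals $1$ at $z=0$, so its Taylor coefficients are bounded by $2$. Those of order below $\operatorname{dist}(x,U^c)-1$ depend neither on $U$ nor on the boundary condition. Thus
$$|\langle\sigma_x\rangle_U-f'(b)|\le Ce^{-\gamma\operatorname{dist}(x,U^c)},$$
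which proves (3.3) for $b>0$.

For $b<0$, let $\mathcal C$ be the set of sites joined to the boundary in the random-cluster representation. Reversing the spins on $\mathcal C$ and on the boundary shows that $\mathbb E_be^{2|b||\mathcal C|}$ is the ratio of the minus and plus partition functions. Hence $\mathbb E_b|\mathcal C|\le CL^{d-1}$. Given $\mathcal C$, the remaining spins have free boundary condition, and (3.3) follows.

Now choose $b$ with $f'(b)=M/V$. This $b$ is a Lipschitz function of $M/V\in I$, and
$$
\psi_L(M)=\bigl[\log\mathbb Ee^{bM_L}-Vf(b)\bigr]+\log\mathbb P_b(M_L=M).
$$
By (3.3), the bracket is $C/L$-Lipschitz in $M$. Also by (3.3), $\mathbb E_be^{\pm(M_L-M)/L}\le e^{CL^{d-2}}$. So in Lemma 3.2 we have $|X-M|\le CL^{d-1}$ with probability at least $1/3$. By (3.1) and (3.2), $\mathbb P_b(M_L=M)=V^{-1/2}e^{O(L^{d-2})}$. This proves the claim. ∎

It remains to treat the coexistence interval, with $J>J_c$. For a large constant $K$, put
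$$
\mathcal Z(t)=\mathbb E\,e^{-K|M_L-t|/L},\qquad d\nu=\mathcal Z(t)^{-1}e^{-K|M_L-t|/L}\,d\mathbb P .
$$
Note that $\log\mathcal Z$ is $K/L$-Lipschitz.

At a cost $e^{-CL^{d-1}}$ we can split $\Lambda$ into two boxes, one with plus and one with minus boundary spins. The law of large numbers in each box gives a constant $C_1$, independent of $K$, such that for $|t|\le m_\star V$ and $L\ge L_0(K)$,
$$
\mathcal Z(t)\ge e^{-C_1L^{d-1}},\qquad \nu\le e^{C_1L^{d-1}}\mathbb P,\qquad \nu\bigl(|M_L-t|\ge2C_1V/K\bigr)\le e^{-C_1L^{d-1}}.\tag{3.4}
$$

### 3.2. Coexistence in three and more dimensions

Let $d\ge3$. We shall prove the following.

**Proposition 3.3.** *Let $m_1<m_\star$ and let $K$ be large. For $|t|\le m_1V$ and either prescribed sign, there is $\Delta$ of that sign such that $L^{d-1}\le|\Delta|\le CL^{d-1}$ and*
$$\mathcal Z(t+\Delta)\ge e^{-K|\Delta|/(2L)}\mathcal Z(t).$$

Extend $\mathbb P$ and $\nu$ to spins and bonds by the Edwards–Sokal coupling. Let $\phi$ be the infinite-volume random-cluster (FK) measure. Let $\xi$ be a sample of the plus state $\mu$, obtained by coloring the clusters of $\phi$. The following facts hold for all $J>J_c$.

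**(F1)** [10] The wired and free FK measures in $B(x,r)$ give a bond at $x$ probabilities that differ by at most $Ce^{-\gamma r}$. Covariances of spins under $\mu$ decay exponentially, and the radius of a finite cluster under $\phi$ has an exponential tail.

**(F2)** [5, 22] Consider a cube of side $n$ with any boundary condition, and let $\sqrt n\le l\le n/2$. With probability at least $1-Ce^{-\gamma l}$, the cube has exactly one cluster of diameter at least $l$, and this cluster meets each face of each subcube of side $2l$.

**(F3)** [5, 22] In any cube with free boundary condition, any two sites are connected with probability at least $\gamma$.

Tile the lattice by *cells* of a large fixed side $\ell$. Two cells are *neighbors* if they share a face, and they *touch* if they are $*$-adjacent. The *block* of a cell is the union of the $3^d$ cells centered on it. We call a cell

- *good* if the event in (F2) holds in it with $l=\lceil\sqrt\ell\rceil$, and then we call its large cluster the *core*;
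- *regular* if all cells of its block are good and the block has only one cluster of diameter at least $\ell/2$;
- *linked* if it is good and its core is connected to the core of each good neighbor, within the union of the two cells.

As $\ell\to\infty$, a cell is regular with probability tending to one, uniformly in the bonds outside its block.

It is also linked with probability tending to one, uniformly in the bonds that have no endpoint in the cell. Indeed, the core of a good neighbor is adjacent to $\gamma\ell^{(d-1)/2}$ disjoint subcubes of side $2l$ of our cell. By (F3), each subcube has conditional probability at least $\gamma$ of attaching to that core a path of diameter $l$. If our cell is good, this path belongs to its core.

Put $R=\lceil\log^2L\rceil$, and consider only cells whose blocks lie in $\Lambda$. Let $\Gamma$ be the union of the $*$-clusters of irregular cells that have at least $R$ cells. For a set $T$ of cells, let $N_T$ be the total number of cells in the irregular $*$-clusters meeting $T$. For large $\ell$, a Peierls estimate gives $\mathbb Ee^{N_T}\le e^{|T|}$ and $\mathbb Ee^{|\Gamma|}\le2$, sizes being counted in cells. By (3.4) and Jensen's inequality,
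$$
\nu[N_T]\le|T|+C_1L^{d-1},\qquad\nu\bigl[|\Gamma|\bigr]\le CL^{d-1}.\tag{3.5}
$$

**An exploration.** Let $S$ be a union of cells, well inside $\Lambda$, whose complement is $*$-connected. Reveal the spins in $S^c$ and the bonds with an endpoint in $S^c$, and start with $A=S^c$. Then repeatedly test the first untested cell of $S$ that touches $A$, by revealing the bonds in its block. If the cell is irregular, add it to $A$. If it is regular, reveal the spin at the first site of its core.

Let $\mathcal D$ be the final record, viewed as a cylinder event. Let $\Omega$ be a nearest-neighbor component of the complement of the final set $A$. Since $A$ is $*$-connected, the cells of $\Omega$ that touch $A$ form a connected set [24]. They are regular, so their cores lie in one revealed cluster, which we call the *rim* of $\Omega$. Define $\eta_x$ to be the spin of the rim for $x\in\Omega$, and put $\eta=1$ on $A$.

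**Lemma 3.4.** *The measure $\mathbb P(\cdot\,|\,\mathcal D)$ can be coupled with $\xi\sim\mu$ so that*
$$
\Pr(\sigma_x\ne\eta_x\xi_x)\le Ce_x,\qquad\text{where } e_x=e^{-\gamma\operatorname{dist}(x,A)} .
$$
*In particular, for every $U\subset\Lambda$,*
$$
\mathbb E\Bigl[\,\Bigl|\sum_{x\in U}(\sigma_x-m_\star\eta_x)\Bigr|\ \Big|\ \mathcal D\Bigr]\le C\sqrt{|U|}+C\sum_{x\in U}e_x.\tag{3.6}
$$

*Proof.* An unrevealed bond lies in one component $\Omega$, at distance more than $\ell$ from $A$. A revealed open path from it to $A$ has a piece of diameter $\ell$ in the block of a regular cell touching $A$. So this path joins the rim. Every revealed spin in $\Omega$ lies on the rim as well.

Hence unrevealed bonds can never connect opposite revealed spins. Their conditional law is therefore an FK measure with some boundary condition, and clusters containing no revealed spin receive independent fair signs.

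Sample these bonds, and those of $\phi$, one at a time from common uniform variables. Both configurations then lie between the free and the wired one. Give common finite clusters of unrevealed bonds the same sign.

Let $r=\operatorname{dist}(x,A)$, which we may assume large. By (F1) and (F2), the following hold except with probability $Ce^{-\gamma r}$:

- the two configurations agree in $B(x,r/2)$;
- that box has only one cluster of diameter at least $r/4$;
- if $x$ is connected to the boundary of the box, its $\phi$-cluster is infinite.

It remains to show that the large cluster of the box is joined to the rim. Let $E$ be the union of $A$ and the tested blocks. Take the cells meeting $B(x,r/8)$, together with all cells reachable from them by neighbor steps through linked cells outside $E$.

If this set has no neighbor in $E$, it is surrounded by a $*$-connected set of at least $\gamma r$ unlinked cells outside $E$. No bond with an endpoint in such a cell has been revealed, so a Peierls estimate bounds the probability of this by $Ce^{-\gamma r}$. Otherwise a chain of linked cells leads to the block of a regular tested cell of $\Omega$, and their cores provide the connection.

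Finally, (3.6) follows because covariances under $\mu$ are summable. ∎

**Translating a cube.** Let $B\subset B^*\subset\Lambda$ be concentric cubes, with $B^*$ larger by $k+2$ layers on each side. Let $v\in\{\pm ke_1,\dots,\pm ke_d\}$, and put
$$H=B^*\setminus B,\qquad H'=B^*\setminus(B+v).$$
Given a sign function $\eta$, let $\eta'=\eta(\cdot-v)$ on the outer boundary of $B+v$, and $\eta'=\eta$ elsewhere. Let $\mathsf n$ be the number of bonds in $H$ across which $\eta$ changes, plus the number in $H'$ across which $\eta'$ changes.

Let $F_1\ge0$ depend on the spins and bonds inside $B$, and let $F_2\ge0$ depend on those with no site in $B^*$. Assume $\mathbb E[F_1F_2]>0$, and let $F_1'$ be the translate of $F_1$ to $B+v$. Define
$$
\Phi(\zeta)=\log\frac{\mathbb E[F_1F_2;\ \sigma=\zeta\text{ on }H]}{\mu(\eta\xi=\zeta\text{ on }H)},\qquad
\Phi'(\zeta)=\log\frac{\mathbb E[F_1'F_2;\ \sigma=\zeta\text{ on }H']}{\mu(\eta'\xi=\zeta\text{ on }H')}.
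$$

**Lemma 3.5.** *Changing one spin changes $\Phi$ by at most $8dJ$. Moreover,*
$$\bigl|\mu[\Phi(\eta\xi)]-\mu[\Phi'(\eta'\xi)]\bigr|\le2J\mathsf n.$$

*Proof.* After the bonds are summed out, $F_1$ and $F_2$ become functions of the spins off $H$. This gives the first claim. By the Markov property of both measures,
$$
\Phi(\eta\xi)=J\sum_{\langle x,y\rangle\subset H}(\eta_x\eta_y-1)\xi_x\xi_y+\log\frac{Z_1(\eta\xi)}{Y_1(\xi)}+\log\frac{Z_2(\eta\xi)}{Y_2(\xi)} .
$$
Here $Z_1$ and $Y_1$ are the partition functions of $B$ with and without the factor $F_1$. They depend only on the spins adjacent to $B$. The functions $Z_2$ and $Y_2$ depend only on the outermost layer of $B^*$, and not on the position of $B$.

In the same formula for $\Phi'(\eta'\xi)$, the last term is unchanged. The middle term has the same expectation, because $\mu$ is translation invariant. The two first terms together are at most $2J\mathsf n$ in absolute value. ∎

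**Choosing the cube.** Given $B$, let $S$ consist of the cells within distance $3R\ell$ of $H$, less one straight channel of cells leading across this shell. Then $S^c$ is $*$-connected. Explore $S$ and put
$$
\bar M_1=M_{B\setminus S}+m_\star\sum_{B\cap S}\eta_x,\qquad
\bar M_2=M_{\Lambda\setminus(B^*\cup S)}+m_\star\sum_{S\setminus B^*}\eta_x,
$$
$$
\bar M=\bar M_1+\bar M_2+m_\star\sum_H\eta_x,\qquad
\Delta=m_\star\Bigl(\sum_{H'}\eta'_x-\sum_H\eta_x\Bigr).
$$
All four quantities are determined by $\mathcal D$. Until Proposition 3.3 is proved, $C$ and $\gamma$ depend on neither $k$ nor $K$, and $C_k$ does not depend on $K$.

**Lemma 3.6.** *Let $k$ and $K$ be large, let $|t|\le m_1V$, and fix a sign $\pm$. There are $B$ and $v$ such that, with $\nu$-probability at least $\gamma$, we have both $|M_L-\bar M|\le CL^{d-1}$ and*
$$
\sum_{S}e_x\le CL^{d-1},\qquad\sum_{H\cup H'}e_x\le C_kL^{d-2},\qquad\gamma kL^{d-1}\le\pm\Delta\le CkL^{d-1}.\tag{3.7}
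$$

*Proof.* Fix $m_2\in(m_1,m_\star)$. The constant profiles with values in $[-m_2,m_2]$ form a compact set of infinite rate in (W1). So some weak neighborhood of this set has $\mathbb P$-probability at most $e^{-2C_1L^{d-1}}$. By (3.4), there is therefore $\delta>0$, independent of $K$, with the following property. With $\nu$-probability tending to one, there are two cubes of side $\lfloor\delta L\rfloor$, at distance at least $2\delta L$ from $\Lambda^c$, whose mean spins differ by at least $\delta$.

Choose $B$ uniformly among the cubes of this side at distance at least $\delta L$ from $\Lambda^c$, and choose $v$ uniformly. Let $\mathbf Q$ be the product of this law with $\nu$. We claim that
$$
\mathbf Q\bigl(\pm(M_B-M_{B+v})\ge\gamma kL^{d-1}\bigr)\ge\gamma.\tag{3.8}
$$
Join the two cubes, up to rounding, by a path of at most $dL/k$ steps of length $k$. Translate the path by all vectors of length at most $\gamma L$. Along each translate, suitably oriented, the magnetization of the cube changes by at least $\gamma V$ in the required direction. One step changes it by at most $2kL^{d-1}$. So at least $\gamma L/k$ steps satisfy the inequality in (3.8). Each pair $(B,v)$ occurs in at most $dL/k$ translates, and (3.8) follows.

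Next we show that
$$
\mathbf Q\Bigl[\sum_Se_x\Bigr]\le CL^{d-1},\quad
\mathbf Q\Bigl[\sum_{H\cup H'}e_x\Bigr]\le C_kL^{d-2},\quad
\mathbf Q\Bigl|\sum_U(\sigma_x-m_\star\eta_x)\Bigr|\le CL^{d-1}\tag{3.9}
$$
for any $U\subset S$ determined by $(B,v)$.

The first bound follows from (3.5), with $T$ the set of boundary cells of $S$.

For the second, a cell of $A$ within distance $R$ of $H\cup H'$ either belongs to $\Gamma$ or lies within $R$ cells of the channel. Averaged over $B$, cells of the first kind contribute at most $CkL^{d-1}\nu[|\Gamma|]/V$. All other cells of $A$ contribute at most a power of $R$.

For the third, cut $S$ into patches $S_i$ by a fixed grid of cubes with side $R^3$ cells. Explore each patch separately, obtaining $\mathcal D_i$, $A_i$ and $\eta^i$. Given $\mathcal D_i$, the magnetization varies by at most a power of $R$. Hence $\nu(\cdot\,|\,\mathcal D_i)\le2\mathbb P(\cdot\,|\,\mathcal D_i)$. The patches have $O(L^{d-1})$ boundary cells in all, and $\sqrt{|S_i|}\le C|\partial S_i|$. So (3.5) and (3.6) give
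$$
\sum_i\nu\Bigl|\sum_{U\cap S_i}(\sigma_x-m_\star\eta^i_x)\Bigr|\le CL^{d-1}.
$$

We must compare $\eta^i$ with $\eta$. Suppose that the grid cube of $x\in S_i$ misses $\Gamma$, and that $x$ is at distance at least $10R\ell$ from its complement. Then $A_i$ and $A$ agree in $B(x,5R\ell)$. If $x\in A$, both signs at $x$ equal $1$. If not, walk from $x$ towards the nearest point of $S^c$ until reaching a cell that touches $A$. Its core belongs to both rims, so again $\eta^i_x=\eta_x$.

Since $\mathbf Q(x\in S)\le CR/L$, the expected number of other sites in $S$ is at most
$$(CR/L)\bigl(V/R^2+R^{3d}L^{d-1}\bigr)=o(L^{d-1}).$$
This proves (3.9).

Apply Markov's inequality to (3.9), with $U=S$, $S\cap(H\setminus H')$ and $S\cap(H'\setminus H)$, and intersect with the event in (3.8). The channel contains only $O(k)$ sites of $H\cup H'$, and $\eta'=\eta$ at distance more than $k$ from $A$. On an event of $\mathbf Q$-probability at least $\gamma$ we thus have the first two bounds in (3.7), as well as
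$$|M_L-\bar M|\le CL^{d-1},\qquad|\Delta-(M_B-M_{B+v})|\le CL^{d-1}.$$
For large $k$ this gives the third bound in (3.7). Finally, fix a best pair $(B,v)$. ∎

*Proof of Proposition 3.3.* The quantity $\Delta$ takes only polynomially many values. So Lemma 3.6 gives a family of records satisfying (3.7), all with the same $\Delta$, such that
$$
\mathcal Z(t)\le e^{CKL^{d-2}}\sum_{\mathcal D}\mathbb P(\mathcal D)\,e^{-K|\bar M-t|/L}.\tag{3.10}
$$
Fix such a record and write $\pi=\mathbb P(\cdot\,|\,\mathcal D)$. Let $\mathcal D^1$ and $\mathcal D^2$ be the parts of the record inside $B$ and outside $B^*$. Apply Lemma 3.5 with
$$
F_1=\mathbf 1_{\mathcal D^1}e^{-K|M_B-\bar M_1|/L},\qquad F_2=\mathbf 1_{\mathcal D^2}e^{-K|M_{\Lambda\setminus B^*}-\bar M_2|/L}.
$$

Use Jensen's inequality given $\sigma_H$, then the nonnegativity of relative entropy, and then (3.6) and (3.7). We get
$$
\pi[\Phi(\sigma)]\ge\log\mathbb P(\mathcal D)-\frac KL\,\pi\bigl[|M_B-\bar M_1|+|M_{\Lambda\setminus B^*}-\bar M_2|\bigr]\ge\log\mathbb P(\mathcal D)-CKL^{d-2}.
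$$
By the coupling of Lemma 3.4 and the Lipschitz property of $\Phi$, replacing $\pi[\Phi(\sigma)]$ by $\mu[\Phi(\eta\xi)]$ costs at most $C_kL^{d-2}$. The bonds counted by $\mathsf n$ lie within distance $k+1$ of $A$, so $\mathsf n\le C_kL^{d-2}$. Therefore
$$
\mu[\Phi'(\eta'\xi)]\ge\log\mathbb P(\mathcal D)-(C_k+CK)L^{d-2}.
$$
Jensen's inequality under $\mu$ gives
$$
\log\mathbb E\Bigl[F_1'F_2\,e^{-K|M_{H'}-m_\star\sum_{H'}\eta'_x|/L}\Bigr]\ge\mu[\Phi'(\eta'\xi)]-CK\sqrt{|H'|}/L .
$$
Let $\mathcal D'$ be the intersection of $\mathcal D^2$ with the translate of $\mathcal D^1$. The last two displays and the triangle inequality yield
$$
\mathbb E\bigl[e^{-K|M_L-t-\Delta|/L};\mathcal D'\bigr]\ge e^{-(C_k+CK)L^{d-2}}\,\mathbb P(\mathcal D)\,e^{-K|\bar M-t|/L}.
$$

A configuration belongs to at most $2^{C_kL^{d-2}}$ of the events $\mathcal D'$. Indeed, the exploration is a deterministic adaptive sequence of binary queries. The configuration supplies the answer to every query that involves no site of $H$. By (3.7), at most $C_kL^{d-2}$ other queries are made.

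Summing over records and using (3.10), we obtain
$$\mathcal Z(t+\Delta)\ge e^{-(C_k+CK)L^{d-2}}\mathcal Z(t).$$
Recall that $|\Delta|\ge\gamma kL^{d-1}$. Choose first $k$ and then $K$ so large that $\gamma k\ge1$ and $C_k+CK\le\gamma kK/2$. ∎

*Proof of Theorem 2.3(1) for $d\ge3$.* Choose $m_1<m_\star$ with $I\subset(-m_1,m_1)$, and fix a large $K$. Iterate Proposition 3.3, and use the trivial Lipschitz bound for the last step. This gives
$$
|\log\mathcal Z(t)-\log\mathcal Z(t')|\le\frac{K|t-t'|}{2L}+CL^{d-2}\qquad(|t|,|t'|\le m_1V).\tag{3.11}
$$
Since $p_L(M)\le\mathcal Z(M)$, it suffices to prove that $p_L(M)\ge e^{-CL^{d-2}}\mathcal Z(M)$.

Use Lemma 3.2 with $b=0$; its error is negligible by (3.4). Let $x$ maximize $\Pr(X=x)e^{-K|x-M|/L}$. Because $\mathbb Ee^{K|\Sigma_n|/L}\le e^{CL^{d-2}}$, we have
$$
\Pr(X=x)\ge e^{K|x-M|/L-CL^{d-2}}\mathcal Z(M).
$$
By (3.4) this forces $|x-M|\le2C_1V/K$, so $|x|\le m_1V$. Also $\mathcal Z(x)\ge e^{-CL^{d-2}}\Pr(X=x)$. Comparison with (3.11) now gives $|x-M|\le CL^{d-1}$. Applying (3.2) with $s=M-x$ finishes the proof. ∎

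### 3.3. Coexistence in two dimensions

Let $d=2$ and $R=\lceil\log^2L\rceil$. For a finite set $A$ of dual vertices, let $\mathbf P_A$ be the law on even subgraphs $\omega$ of $A$ with weight $e^{-2J}$ per edge. Let $Z(A)$ be its partition function. Let $\xi(\omega)$ be the spin configuration that has contours $\omega$ and is plus at infinity. For the dual box $\Lambda^*$, this construction gives $\mathbb P$.

A component of $\omega$ is *large* if it has at least $R$ vertices. Let $\mathbf P^s_A$ be $\mathbf P_A$ conditioned to have no large component.

**Lemma 3.7.** *The following hold uniformly in $A$.*

*(1) The component of a vertex $v$ has at least $n$ vertices with probability at most $Ce^{-\gamma n}$. Also $\mathbf P_A(v\notin\omega)\ge\gamma$.*

*(2) Changing $A$ outside $B(v,r)$ changes $\mathbf P_A(v\notin\omega)$ by at most $Ce^{-\gamma r}$. The same holds for $\mathbf E_A\xi_x$, with $B(x,r)$ in place of $B(v,r)$.*

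*(3) Let $A\subset\Lambda^*$, and let the numbers $a_x\in[-1,1]$ vanish outside a set of at most $n$ sites. Then*
$$
\mathbf P_A^s\Bigl(\Bigl|\sum_xa_x(\xi_x-\mathbf E_A\xi_x)\Bigr|\ge nL^{-1/10}\Bigr)\le2\exp(-\gamma nL^{-7/10}).
$$

*Proof.* The graph $\omega$ is a uniform even subgraph of the free FK configuration on $A$ at the dual temperature [13]. That model is subcritical. Its clusters therefore have exponential tails in volume, and connections to a wired boundary decay exponentially [11], [12, Section 5.6]. Together with finite energy, this gives (1).

For (2), couple both FK measures below the wired measure on the part of $A$ in the ball, revealing the boundary cluster of the wired configuration first. Except with probability $Ce^{-\gamma r}$, the clusters meeting the ball of half the radius then coincide, and no other cluster surrounds its center. Choose the same even subgraph on common clusters.

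For (3), note by (1) that the conditioning in $\mathbf P_A^s$ removes an event of probability smaller than any power of $1/L$. Place a grid of mesh $b=\lceil L^{1/4}\rceil$ so that at most $CnR/b$ of the $n$ sites lie within $3R$ of it. Discard these sites, and condition on the components that meet the grid. The grid squares now contribute independently. By (2), the means of the remaining spins are changed negligibly. The squared ranges of the contributions sum to at most $Cnb^2$, so Hoeffding's inequality gives (3). ∎

Let $\Gamma$ be the union of the large components, and let $|\Gamma|$ be its number of vertices. Put
$$\eta=\xi(\Gamma),\qquad u(\Gamma)=m_\star L^{-2}\sum_{x\in\Lambda}\eta_x.$$
Given $\Gamma$, the other contours have law $\mathbf P^s_{\Lambda^*\setminus\Gamma}$. Uniformly in $\Gamma$ we have $\mathbb P(\Gamma)=(1+o(1))\mathfrak q(\Gamma)$, where
$$
\mathfrak q(\Gamma)=e^{-2J\,\#\{\text{edges of }\Gamma\}}\,Z(\Lambda^*\setminus\Gamma)/Z(\Lambda^*).
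$$

Remove the vertices of $\Gamma$ from $A$ one by one, in uniformly random order, and average over the order. Since $Z(A\setminus v)/Z(A)=\mathbf P_A(v\notin\omega)$, this gives
$$
\log\frac{Z(A\setminus\Gamma)}{Z(A)}=\sum_{v\in\Gamma}\varphi_v(\Gamma,A).\tag{3.12}
$$
The terms $\varphi_v$ are bounded and covariant under lattice isometries. Each changes by at most $Ce^{-\gamma r}$ if $(\Gamma,A)$ is changed outside $B(v,r)$.

If $|\Gamma|\le L^{3/2}$, Lemma 3.7 shows that $M_L/L^2=u(\Gamma)+o(1)$, except with conditional probability $2e^{-\gamma L^{13/10}}$. So by (W1), for compact intervals $I\subset(-m_\star,m_\star)$,
$$
\mathfrak q\{\Gamma:|\Gamma|\le L^{3/2},\ u(\Gamma)\in I\}\le\exp\{-L\min_Iw+o(L)\}.\tag{3.13}
$$

From now on, $t=t_L$ satisfies $t/L^2\to m\in(-m_\star,m_\star)$, and $K>|w'(m)|$ is large and fixed. By (W1) and (3.4), $\mathcal Z(t)=e^{-Lw(m)+o(L)}$, and $M_L/L^2\to m$ in $\nu$-probability.

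**Lemma 3.8.** *With $\nu$-probability tending to one, $\Gamma$ is* typical*: it satisfies $|\Gamma|\le CL$ and $u(\Gamma)=m+o(1)$, and each of its components has at least $\gamma L$ vertices.*

*Proof.* Revealing the components one at a time gives $\mathbb Ee^{\gamma|\Gamma|}\le2$. With (3.4) and the remarks above, this proves the first two claims.

For the last, condition on the components not contained in $B(v,n)$. The remaining contours have a law $\mathbf P_A$ and affect at most $Cn^2$ spins. So the $\nu$-probability that the component of $v$ has exactly $n$ vertices is at most $Ce^{CKn^2/L-\gamma n}$. Sum over $v$ and over $R\le n\le\gamma' L$, with $\gamma'$ small. ∎

**Windows.** Tile $\Lambda$ by squares of side $s=\lfloor\delta L\rfloor$, ignoring any remainder. A *window* $Q$ is a pair of squares in one row or column, with opposite signs prescribed on them. Let $\operatorname{dist}_Q$ be the distance from the two squares to $\Gamma\cup\Lambda^c$. We say that $\Gamma$ *fits* $Q$ if $\operatorname{dist}_Q\ge s$ and $\eta$ has the prescribed signs.

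For small $\delta$, every typical $\Gamma$ fits some window with $\operatorname{dist}_Q\ge2s$. To see this, call a square *clear* if it is at distance at least $2s$ from $\Gamma\cup\Lambda^c$. All but a fraction $C\delta$ of the squares are clear. Since $|m|<m_\star$, clear plus squares occur in a fraction $\gamma$ of the columns, and clear minus squares in a fraction $\gamma$ of the rows. If $C\delta<\gamma^2$, one such column meets one such row in a clear square. Whatever its sign, we obtain a window.

Fix such a $\delta$. Put $\tilde\chi_Q=\min\{1,\operatorname{dist}_Q/s-1\}$ if $\Gamma$ fits $Q$, and $\tilde\chi_Q=0$ otherwise. Put
$$\chi_Q=\tilde\chi_Q\Big/\max\Bigl\{1,\sum_{Q'}\tilde\chi_{Q'}\Bigr\}.$$
Then $\sum_Q\chi_Q\le1$, with equality for typical $\Gamma$.

**Slots and flips.** Fix a window, which by symmetry we take vertical. Let $\mathcal R$ be the smallest rectangle containing both squares. Let $\eta_j$ be the $j$-th column of $\eta$ in $\mathcal R$, continued as a constant above and below. For a large integer $D$, call $j\in4D\mathbb Z$ an *up-slot* if
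$$
\eta_{j-D+1}=\dots=\eta_j,\qquad\eta_{j+1}=\dots=\eta_{j+D}=\eta_j(\cdot-1),
$$
$$
T_j:=\sum_{v\in\Gamma\cap\mathcal R}(1+|v_1-j|)^{-2}\le D^4 .
$$
Define a *down-slot* in the same way, with $\eta_j(\cdot+1)$.

Fix $y$ with $0<|y|\le m_\star\delta$, and a small $\epsilon>0$. In the middle third of the columns of $\mathcal R$, choose intervals $I_1<I_2$ of length $\epsilon L$ at distance $|y|L/(4m_\star)$ from each other. We assume that the sign on the upper square is that of $y$; otherwise exchange up and down in what follows. Constants $C$ do not depend on $\epsilon$ or $D$.

An *$n$-flip*, for $1\le n\le s/10$, is specified by $n$ up-slots in $I_1$ and $n$ down-slots in $I_2$. Pair them off. For each pair $j_1<j_2$, lower the columns $\eta_{j_1+1},\dots,\eta_{j_2}$ by two units. Call the resulting contours $\Gamma'$.

**Lemma 3.9.** *Let $D$ be large depending on $\epsilon$, and let $\Gamma$ fit the window. Then all components of $\Gamma'$ are large. The slots are unchanged, except that the chosen ones reverse their type. Moreover,*
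$$
u(\Gamma')-u(\Gamma)=\frac nL\bigl(y+O(\epsilon)\bigr),\qquad\Bigl|\log\frac{\mathfrak q(\Gamma')}{\mathfrak q(\Gamma)}\Bigr|\le\epsilon n.\tag{3.14}
$$
*If $n=1$ and $\Gamma$ is typical, then also*
$$
\mathbb E\bigl[e^{-K|M_L-t|/L}\,\big|\,\Gamma\bigr]\le e^{C\epsilon}\,\mathbb E\bigl[e^{-K|M_L-t-yL|/L}\,\big|\,\Gamma'\bigr].\tag{3.15}
$$

*Proof.* At a slot $j$ of either type, each maximal run of consecutive sign changes of $\eta_j$ produces one vertical segment on the line $x_1=j+\frac12$. This segment joins the horizontal strands of the run on both sides. So a flip preserves the components and their sizes, the number of edges, and the number of vertices in each dual column. In particular it preserves every $T_j$. Lowering one column by two changes $\sum\eta_x$ by $4\operatorname{sgn}y$, which gives the formula for $u$.

To compare weights, use (3.12). A vertex outside $\mathcal R$ sees no change within distance $s/4$. A vertex of $\mathcal R$ at horizontal distance $r$ from the chosen slots sees a rigid translation within distance $\min\{r-1,s/4\}$. In the strip of width $2D$ around a chosen slot, $\Gamma'$ is a translate of the mirror image of $\Gamma$. We use this reflection to match the vertices with $r\le D/2$, and the translations to match the others. Each chosen slot $j$ then contributes at most
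$$
\sum_{v\in\Gamma\cap\mathcal R}Ce^{-\gamma\max\{D,|v_1-j|\}}\le CD^4e^{-\gamma D/2},
$$
and the remaining error is $o(1)$. This proves (3.14).

For (3.15), let $T$ be the set of vertices of $\Lambda^*$ within $5R$ of $\Gamma\cup\Gamma'$. Then $|T|\le CLR^2$. Let $\omega_0$ be the union of the small components not contained in $T$. It stays at distance at least $4R$ from $\Gamma\cup\Gamma'$. Given $\Gamma$, its law is proportional to
$$(1+o(1))\,e^{-2J\,\#\{\text{edges of }\omega_0\}}Z(A),\qquad A=T\setminus(\Gamma\cup\omega_0).$$
By (3.12), the ratio $Z(A)/Z(T\setminus\omega_0)$ is independent of $\omega_0$ up to a factor $1+o(1)$. So the laws of $\omega_0$ given $\Gamma$ and given $\Gamma'$ have ratio $1+o(1)$, uniformly.

Given $\Gamma$ and $\omega_0$, the remaining contours have law $\mathbf P_A^s$ and affect at most $CLR^2$ spins. Put
$$\bar M=\sum_x\eta_x\,\xi_x(\omega_0)\,\mathbf E_A\xi_x.$$
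Then $|M_L-\bar M|\le CLR^2$ always. By Lemma 3.7(3), $M_L-\bar M=o(L)$ except with probability $e^{-L^{1/4}}$. Hence the conditional expectation of $e^{-K|M_L-t|/L}$ is $(1+o(1))e^{-K|\bar M-t|/L}$, uniformly in $t$. The same holds for $\Gamma'$, with a corresponding $\bar M'$.

It remains to compute $\bar M'-\bar M$. By Lemma 3.7(2), sites farther than $R$ from $\Gamma\cup\Gamma'$ contribute $o(1)$ to this difference. At the other sites $\xi_x(\omega_0)=1$, and $A$ may be replaced by $\Lambda^*\setminus\Gamma$. So, up to $o(1)$, the difference is the change in
$$
L^2u(\Gamma)+\sum_x\eta_x\bigl(\mathbf E_{\Lambda^*\setminus\Gamma}\,\xi_x-m_\star\bigr).
$$
The terms of the last sum are negligible unless $x$ is within $R$ of $\Gamma\cup\Lambda^c$. They are carried along by the flip, up to negligible errors, unless $x$ is within $R$ columns of a chosen slot. Since $T_j\le D^4$, only $O(D^4R^4)$ terms remain. Thus $\bar M'-\bar M=(y+O(\epsilon))L$, and (3.15) follows. ∎

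Let $N_i^\uparrow$ and $N_i^\downarrow$ be the numbers of up-slots and down-slots in $I_i$, and put
$$\theta=\frac{N_1^\downarrow N_2^\uparrow}{N_1^\uparrow N_2^\downarrow}.$$

**Lemma 3.10.** *Let $D$ be large depending on $\epsilon$. There is $\alpha>0$ such that, outside an event of vanishing $\nu$-probability, every $\Gamma$ that fits the window has all four counts at least $\alpha L$ and satisfies*
$$\log\theta\le w'(m)y+C\epsilon.$$

*Proof.* Since $\mathcal Z(t)=e^{-Lw(m)+o(L)}$, a set of contours has vanishing $\nu$-probability once its $\mathfrak q$-weight is exponentially smaller than $e^{-Lw(m)}$.

*Step 1: creating slots.* Let $\mathcal E$ be the set of typical fitting $\Gamma$ with $N_1^\uparrow<\alpha L$. The other three counts are treated in the same way. Since $\sum_jT_j\le CL$, at least $\epsilon L/(10D)$ of the points $j\in I_1\cap4D\mathbb Z$ have $T_j\le CD/\epsilon$.

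For such a $j$, let $Y$ be the set of heights of the vertices of $\Gamma\cap\mathcal R$ in the strip $|v_1-j-\frac12|\le D$. Then $|Y|\le CD^3/\epsilon$. Consider the maximal runs of $Y+\{-1,0,1\}$. In each run, the columns $\eta_{j-D},\dots,\eta_{j+D+1}$ have numbers of sign changes of the same parity. Add a point at the top of the run, if necessary, so that its cardinality has this parity.

Let $\zeta$ be the column that starts with the lower sign and changes sign exactly at the heights in these runs. Replace the columns $j-D+1,\dots,j$ by $\zeta$, and the columns $j+1,\dots,j+D$ by $\zeta(\cdot-1)$.

Each run now carries a connected comb, made of horizontal strands joined by a vertical segment at $j+\frac12$. This comb contains all old vertices of the strip at the heights of the run. By the parity condition, it also contains the endpoints of the new vertical edges on the borders of the strip. So every old component lies, as a vertex set, within a new one, and every new component contains an old vertex. Hence all new components are large.

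Do this at any $n=\lfloor\alpha L\rfloor$ of the available points. Each dual column gains at most $CD^3/\epsilon$ vertices. For large $D$, the chosen points thus have $T_j\le D^4$ and become up-slots. No other slots are created, because no $T_j$ decreases.

The weight $\mathfrak q$ drops by at most a factor $C_D^n$, where $C_D$ does not depend on $\alpha$. An image has at most $2\alpha L$ up-slots in $I_1$, and the old contours in a chosen strip lie on its boundedly many new vertices. So each image has at most $4^{\alpha L}C_D^n$ preimages. All images have $O(L)$ vertices and $u=m+o(1)$. By (3.13),
$$
\mathfrak q(\mathcal E)\binom{\lfloor\epsilon L/(10D)\rfloor}{n}4^{-\alpha L}C_D^{-2n}\le e^{-Lw(m)+o(L)} .
$$
For small $\alpha$, the factor multiplying $\mathfrak q(\mathcal E)$ exceeds $e^n$. So $\nu(\mathcal E)\to0$.

*Step 2: the ratio.* Now let $\mathcal E$ be the set of typical fitting $\Gamma$ with four given counts, all at least $\alpha L$. Apply to it all inverses of $n$-flips, with $n=\lfloor\beta L\rfloor$ and $\beta$ small in terms of $\alpha$ and $\epsilon$. Lemma 3.9 applies with up and down exchanged. The image therefore has weight at least
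$$
\mathfrak q(\mathcal E)\,e^{-\epsilon n}\,\frac{\binom{N_1^\downarrow}n\binom{N_2^\uparrow}n}{\binom{N_1^\uparrow+n}n\binom{N_2^\downarrow+n}n}\ \ge\ \mathfrak q(\mathcal E)\,(\theta e^{-2\epsilon})^n .
$$
On the image, $u=m-\beta(y+O(\epsilon))$. By (3.13) and the differentiability of $w$, the weight of the image is at most
$$\exp\{-Lw(m)+n(w'(m)y+C\epsilon)+o(L)\}.$$
If $\log\theta>w'(m)y+(C+3)\epsilon$, it follows that $\mathfrak q(\mathcal E)\le e^{-Lw(m)-\epsilon n+o(L)}$. Sum over the at most $L^4$ values of the counts. ∎

*Proof of Theorem 2.3 for $d=2$.* By Lemmas 3.8 and 3.10,
$$
(1-o(1))\mathcal Z(t)\le\sum_Q\sum_\Gamma\chi_Q(\Gamma)\,\mathbb E\bigl[e^{-K|M_L-t|/L};\Gamma\bigr],
$$
where $\Gamma$ is typical, fits $Q$, and satisfies the conclusions of Lemma 3.10.

Spread each term equally over the $N_1^\uparrow N_2^\downarrow$ possible $1$-flips of $\Gamma$. For a fixed $Q$, each $\Gamma'$ is reached at most $(N_1^\downarrow+1)(N_2^\uparrow+1)$ times. A $1$-flip moves the contours by a bounded distance, so it changes $\chi_Q$ by $O(1/L)$. Lemmas 3.9 and 3.10 therefore give
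$$
\mathcal Z(t)\le(1+o(1))\,e^{w'(m)y+C\epsilon}\,\mathcal Z(t+yL).
$$
Let $\epsilon\downarrow0$, and apply the same bound to the pair $(t+yL,-y)$. We obtain
$$
\mathcal Z(t+yL)/\mathcal Z(t)\to e^{-w'(m)y}\tag{3.16}
$$
for $|y|\le m_\star\delta$. Since $\delta$ does not depend on the sequence $t_L$, iteration extends (3.16) to all $y$. The convergence is locally uniform, because $\log\mathcal Z$ is $K/L$-Lipschitz.

The left side of (3.16) is the convolution of $e^{-K|\cdot|}$ with the measure
$$\mathcal Z(t)^{-1}\sum_Mp_L(M)\,\delta_{(M-t)/L}.$$
Apply the operator $K^2-\partial_y^2$. It follows that this measure converges, as a distribution, to
$$\frac{K^2-w'(m)^2}{2K}\,e^{-w'(m)y}\,dy.$$
Lemma 3.2 and (3.1) give
$$
Lp_L(M)+L^2|p_L(M+2)-p_L(M)|\le C\mathcal Z(M)+e^{-\gamma V}.
$$
So the functions $y\mapsto Lp_L(t+yL)/\mathcal Z(t)$, linearly interpolated, are locally bounded and equicontinuous. They therefore converge locally uniformly to a positive multiple of $e^{-w'(m)y}$. This proves part (2).

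By compactness, part (2) gives $|\psi_L(M)-\psi_L(M')|\le C$ whenever $|M-M'|\le L$ and $M/V$ lies in a compact subset of $(-m_\star,m_\star)$. Summing such increments proves the remaining case of part (1). ∎

### 3.4. Proofs of Theorems 2.1 and 2.2

*Proof of Theorem 2.1.* Choose $\delta$ so that $I=[m-\delta,m+\delta]$ avoids $\pm m_\star$ and $\pm1$. On $I$ we have $G(u)-G(m)\asymp(u-m)^2$. By [1, Theorem 2.1], $M_L/V$ lies in $I$ except with probability $e^{-\gamma V}$.

Let $M_0$ be a possible value of $M_L$ nearest to $mV$. By Theorem 2.3(1), for $M/V\in I$ the weight in Lemma 3.1 equals
$$
\exp\bigl\{-VG(M/V)+\psi_L(\pm M_0)+O(L^{d-2}+|M-mV|/L)\bigr\}.
$$
A Gaussian summation shows that the normalizing constant $\mathcal N_L$ satisfies
$$
\log\mathcal N_L=-VG(m)+\psi_L(\pm M_0)+\tfrac d2\log L+O(L^{d-2}).\tag{3.17}
$$
Dividing the weight by $\mathcal N_L$ gives (2.1). When $|M-mV|\ge CL^{d-1}$, the quadratic term in (2.1) dominates the error, and summation gives (2.2). ∎

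*Proof of Theorem 2.2.* Here $G=g$ near $m$, so $g'(m)=0$ and $g''(m)=1/a(m)$. By Lemma 3.1 and Theorem 2.3(2), locally uniformly in $x=(M-mL^2)/L$,
$$
\frac{P_L^{\pm,c,h}(M_L=M)}{P_L^{\pm,c,h}(M_L=M_0)}=(1+o(1))\exp\Bigl\{-\frac{x^2}{2a(m)}\mp w'(\pm m)\,x\Bigr\}.
$$
Theorem 2.1 bounds $L\,P_L^{\pm,c,h}(M_L=M)$ by $Ce^{-\gamma x^2}$, and the possible values of $x$ have spacing $2/L$. Normalization now gives the Gaussian with variance $a(m)$ and mean $\mp a(m)w'(\pm m)$. By (W2), this mean is $x_\pm$. ∎

*Proof of Proposition 2.4.* We have $\partial_h\log\mathcal N_L=E_L^{+,c,h}M_L$ and $\partial_h\min G=-m(h,c)$. So the integral equals $L^{1-d}$ times the increment of $\log\mathcal N_L+V\min G$ from $h_1$ to $h_2$. By (W1) and Theorem 2.3(1),
$$\psi_L(M_0)=-L^{d-1}w(m)+o(L^{d-1}).$$
Now (3.17) gives the stated limit.

The limit is positive for two reasons. The function $m(h,c)$ is strictly increasing in $h$. Also $w$ is strictly decreasing, since an optimal set can be shrunk by a dilation within the cube. ∎
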